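\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{de}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{re}[lemma]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\newcommand\bC{{\mathbb C}}
\newcommand\cB{{\mathcal B}}
\newcommand\cK{{\mathcal K}}
\newcommand\ad{\triangleleft}
\newcommand\haar{{\textstyle\int}}

\title{Normal subspaces of free quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chirvasitu proved that the cocenter of a linearly reductive quantum group with free fusion semiring is simple. We show that simplicity persists when Hopf subalgebras are replaced by arbitrary vector subspaces. If the fusion semiring is non-commutative, then a subspace of the cocenter that is stable under the adjoint action and the adjoint coaction either consists of scalars or contains the joint kernel of the counit and the Haar integral. This holds in any characteristic. It passes to all Hopf subalgebras with non-commutative fusion semiring, and it extends to free products and free wreath products. Among compact quantum groups with commutative free fusion semiring we prove it for all those whose cocenter is neither $SO_q(3)$ nor $S_4^+$. It fails for $SO(3)$, and also for a non-commutative Hopf algebra built from $OSp(1|2)$.
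\end{abstract}

\tableofcontents

\section*{Introduction}

A linearly reductive quantum group is the object dual to a cosemisimple Hopf algebra. Its normal quantum subgroups can be recorded inside that Hopf algebra in two ways: by Hopf subalgebras stable under the adjoint action, or by Hopf ideals stable under the adjoint coaction (see \cite{Ch21}). Simple quantum groups were introduced by Wang \cite{W09}, who treated the free orthogonal and quantum automorphism groups, among others.

Chirvasitu proved that the cocenter, i.e.\ the quotient by the center, is simple for free unitary groups \cite{Ch12}. He then proved this for every quantum group whose fusion semiring is free in the sense of \cite{BV}, and for free products \cite[Theorems 3.1 and 4.4]{Ch14}. In later related work, Freslon and Weber \cite{FW} listed the Hopf subalgebras attached to $U_N^+$, while Freslon, Skalski and Wang \cite{FSW} classified the tracial central states of $O_N^+$, $S_N^+$ and $H_N^+$.

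The Hopf subalgebras and Hopf ideals above, as well as the kernels of these states, are vector subspaces stable under \emph{both} the adjoint action and the adjoint coaction. We call such subspaces \emph{normal}. The aim of this paper is to show that, for the cocenters $P$ of free quantum groups, this stability alone is enough:
\begin{equation}\tag{$*$}\label{eq.star}
\text{every normal subspace of $P$ consists of scalars or contains } P^\circ=\ker\varepsilon\cap\ker\haar .
\end{equation}
Here $\haar$ is the Haar integral, so $P^\circ$ has codimension two. For compact quantum groups of Kac type every subspace containing $P^\circ$ is normal, so the conclusion is best possible. It then says that $P^\circ$ is irreducible under the adjoint action and coaction, much as a simple Lie algebra is irreducible under its adjoint representation.

Section~\ref{se.prel} fixes notation and describes a class of fusion rules that includes the free ones and those of free products and free wreath products.

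Section~\ref{se.walls} contains the main tool, Proposition~\ref{pr.sep}: a generic word, placed in the middle of a tensor product, makes its two neighbors independent. This plays the part that Martindale's theorem on identities $\sum a_ixb_i=0$ plays for prime rings \cite{Ma}.

The first main result, Theorem~\ref{th.main}, is in Section~\ref{se.main}. It gives \eqref{eq.star} for free fusion semirings on at least two letters, over any algebraically closed field. It also covers all Hopf subalgebras with non-commutative fusion semiring, free products and free wreath products, and it applies before the center is divided out. As in \cite{Ch14}, and in Banica's version of Powers' argument \cite{Ba97}, we conjugate by long words. The new difficulty is that a normal subspace need not be a sum of matrix coalgebras, so it cannot be seen in the fusion semiring.

Section~\ref{se.one} deals with one-letter alphabets. Here the fusion rules cannot imply \eqref{eq.star}, since it fails for $SO(3)$. Theorem~\ref{th.one} nevertheless proves it for compact quantum groups whose cocenter is not $SO_q(3)$ or $S_4^+$; this includes $O_N^+$ for $N\ge3$ and $S_N^+$ for $N\ge 5$. Example~\ref{ex.osp} shows that non-commutativity of the algebra $P$ is not enough in general. We do not decide \eqref{eq.star} for $SO_q(3)$ with $q\ne1$ or for $S_4^+$, and we do not classify the non-compact exceptions on one letter.

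\section{Preliminaries}\label{se.prel}

Hopf algebras are cosemisimple, over an algebraically closed field $k$. In particular $S^2$ preserves every subcoalgebra. Comodules are right comodules, $\widehat H$ is the set of simple ones, and $C_V$ is the coefficient coalgebra of $V$. For a subcoalgebra $C$ we put $C^+=C\cap\ker\varepsilon$ and $C^\circ=C^+\cap\ker\haar$.

By duality, an outermost tensorand in the source of a colinear map can be moved to its target, and conversely. This gives two standard facts, which we also use in mirror image.
\begin{itemize}
\item[(D1)] If a subspace $E\subseteq V$ generates the subcomodule $V'$, then $E\otimes W$ generates $V'\otimes W$.
\item[(D2)] If $T\le V\otimes W$ is a subcomodule, the least subspace $E$ with $T\subseteq E\otimes W$ is a subcomodule.
\end{itemize}

The universal group grading of the fusion semiring of $K$ splits $K$ into subcoalgebras $K_\gamma$. The component of trivial degree is the \emph{cocenter} $P$. It is generated as an algebra by the products $C_WC_{W^*}$ with $W\in\widehat K$ \cite[Proposition 2.13]{Ch14}. As in \cite{Ch14}, simplicity means that there are no proper non-trivial Hopf subalgebras stable under the adjoint action.

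\subsection{Word fusion rules}

Let $R$ be a set with an involution $*$, extended to strings by reversing their order. Suppose some ordered pairs of letters have been declared \emph{admissible}. A \emph{word} is a finite string whose adjacent pairs are all admissible.

\begin{de}
$H$ has \emph{word fusion rules} if its simples $V_x$ are indexed by the words, with $V_\emptyset=k$ and $V_x^*\cong V_{x^*}$, and if for all words $xr$ and $sy$ with $r,s\in R$ we have
\begin{equation}\label{eq.fusion}
xr\otimes sy=xrsy+\sum_{c\in R}N_{rs}^c\,xcy+\delta_{r^*,s}\,x\otimes y .
\end{equation}
The first term is omitted when $rs$ is not admissible. The non-negative integers $N_{rs}^c$ depend only on $r,s,c$, and $xcy$ is required to be a word whenever $N_{rs}^c\neq0$.
\end{de}

We often write $x$ for $V_x$ and $C_x$ for $C_{V_x}$. Juxtaposition of words always means concatenation.

\begin{ex}\label{ex.three}
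\begin{enumerate}
\item[(a)] A fusion semiring is free on $(R,*,\circ)$ in the sense of \cite{BV,Ch14} when all pairs are admissible and $N_{rs}^c=\delta_{c,r\circ s}$, for a map $\circ:R\times R\to R\cup\{\emptyset\}$.
\item[(b)] For a coproduct $\coprod H_i$, dual to a free product, the letters are the non-trivial simples of the $H_i$. A pair is admissible when its letters come from different factors, and the $N_{rs}^c$ are the fusion coefficients of the factors \cite{W95,Ch14}.
\item[(c)] For a free wreath product $G\wr_*S_N^+$, with $G$ a compact quantum group and $N\ge4$, the letters are all the irreducibles of $G$. All pairs are admissible, and the $N_{rs}^c$ are the fusion coefficients of $G$ \cite{LT,FP}.
\end{enumerate}
\end{ex}

The length of a word is denoted by $|x|$. The length $|V|$ of a finite-dimensional comodule is that of its longest constituent. The \emph{defect} of a constituent $t\le x\otimes y$ is $\delta=|x|+|y|-|t|$. Iterating \eqref{eq.fusion} gives the following.
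\begin{itemize}
\item[(W1)] One obtains $t$ from the string $xy$ by deleting $\lceil\delta/2\rceil$ letters on each side of the junction, and inserting one letter if $\delta$ is odd. Moreover, $x^*$ and $y$ share a prefix of length $\lfloor\delta/2\rfloor$.
\item[(W2)] Consequently, a constituent of $u^*\otimes Y\otimes u$ of length at least $|Y|+2j$ begins with the first $j$ letters of $u^*$ and ends with the last $j$ letters of $u$.
\item[(W3)] If $w=w'rw''$ with $\dim V_r>1$, then cancellation in $xw\otimes w^*$ can stop at $r$, giving a constituent that begins with $xw'$. In particular, a word with $j$ letters of dimension $>1$ has dimension at least $\sqrt j$.
\end{itemize}
A word \emph{has period} $j\geq1$ if any two of its letters at distance $j$ agree.

\subsection{Normal subspaces}

\begin{de}
A subspace $M$ of a Hopf algebra $K$ is \emph{normal} if $M\ad K\subseteq M$ and $\rho(M)\subseteq M\otimes K$, where
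\[ a\ad h=S(h_1)ah_2,\qquad \rho(a)=a_2\otimes S(a_1)a_3 .\]
\end{de}

Subcoalgebras stable under $\ad$ are normal, and so are two-sided ideals stable under $\rho$. We write $[a]$ for the class of $a$ in $K/M$, which is a module via $\ad$ and a comodule via $\rho$. A \emph{$\rho$-constituent} of a subcoalgebra is a simple subcomodule for $\rho$.

The coefficient map $c_V:V^*\otimes V\to K$, $\xi\otimes\eta\mapsto\xi(\eta_0)\eta_1$, is colinear for $\rho$. For simple $V$ it identifies $V^*\otimes V$ with $C_V$, and $C_V^+$ is then the sum of the non-trivial $\rho$-constituents. With $(V\otimes W)^*=W^*\otimes V^*$, and with dual bases $f_j$, $f^j$ of $W$ and $W^*$, we have
\begin{align}
c_V(\xi\otimes\eta)\,c_W(\alpha\otimes\beta)&=c_{V\otimes W}(\alpha\otimes\xi\otimes\eta\otimes\beta),\label{eq.prod}\\
c_V(\xi\otimes\eta)\ad c_W(\alpha\otimes\beta)&=c_{W^*\otimes V\otimes W}\Big(\sum_j f^j\otimes\xi\otimes f_j\otimes\alpha\otimes\eta\otimes\beta\Big).\label{eq.ad}
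\end{align}

Fix a normal subspace $M$. Call a subcoalgebra $C$ \emph{flat} if $C^+\subseteq M$, and call a comodule flat if its coefficient coalgebra is. For simples, write $x\sim y$ if $x\oplus y$ is flat. This is an equivalence relation on the flat simples.

\begin{lemma}\label{le.rot}
Let $C,D\le K$ be non-zero subcoalgebras and let $V,W\in\widehat K$.
\begin{enumerate}
\item[(a)] For $a\in K$, we have $Ca\subseteq M$ if and only if $aC\subseteq M$.
\item[(b)] If $CD$ is flat, so is $DC$.
\item[(c)] $C_WC_{W^*}^+=(C_WC_{W^*})^+$. Hence $C_{W^*}^+DC_W\subseteq M$ implies $(C_WC_{W^*})^+D\subseteq M$.
\item[(d)] Suppose that $1\in C$ and $C^+C_V\subseteq M$, and that no non-trivial simple comodule has all its coefficients commuting with $C$. Then $CC_V$ and $C_VC$ are flat.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $ah=(S^2(h_1)a)\ad h_2$ and $S^2(h)a=(ah_1)\ad S(h_2)$. It implies (b), since $(DC)^+=D^+C+DC^+$.

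For (c), pick $b\in C_{W^*}$ with $\varepsilon(b)=1$. For $h\in C_W$, the element $\varepsilon(h)-hb=h_1(S(h_2)-\varepsilon(h_2)b)$ lies in $C_WC_{W^*}^+$. So $C_WC_{W^*}=C_WC_{W^*}^++k$, which gives the equality. The implication then follows from (a).

For (d), part (a) gives $[bh]=\varepsilon(h)[b]$ for $b\in C_V$ and $h\in C$. Applying the coaction, we get
\[ [b_2]\otimes (S(b_1)b_3)\ad h=\varepsilon(h)\,[b_2]\otimes S(b_1)b_3 .\]
So every coefficient $g$ of the comodule $[C_V]$ satisfies $gh=h_1(g\ad h_2)=hg$. By assumption $[C_V]$ is then a trivial comodule, whence $C_V^+\subseteq M$. Now use $(CC_V)^+=C^+C_V+C_V^+$ and (b).
\end{proof}

\section{Walls and generic words}\label{se.walls}

In this section $H$ has word fusion rules. For $\omega=\sum l_i\otimes l_i'\in L\otimes L'$ we write $\omega\#v=\sum l_i\otimes v\otimes l_i'$. For a linear map $F$ on $L\otimes Y\otimes L'$ we put
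\[ \cK(F)=\{\omega\in L\otimes L'\ |\ F(\omega\#v)=0\text{ for all }v\in Y\}. \]

\begin{de}
A non-empty word $m$ is a \emph{wall} if, for every word $tmt'$ with $t,t'$ non-empty, the colinear surjection $p:V_t\otimes V_m\otimes V_{t'}\to V_{tmt'}$ satisfies $\cK(p)=0$.
\end{de}

This surjection, like the similar ones below, is unique up to scalars.

\begin{lemma}\label{le.wall}
\begin{enumerate}
\item[(a)] If $r,s$ are letters with $r\otimes s=rs$, then $rs$ is a wall.
\item[(b)] Suppose all pairs are admissible. If $r\ne e$ are letters with $e=e^*$, $e\otimes e=ee+e+1$ and $r\otimes e=re+r$, then $rer^*$ is a wall.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $s=r^*$ in case (b). Let $p_1:V_t\otimes V_r\to V_{tr}$ and $p_2:V_s\otimes V_{t'}\to V_{st'}$ be the surjections. By (D1) and simplicity, the induced maps $V_t\to\Hom_k(V_r,V_{tr})$ and $V_{t'}\to\Hom_k(V_s,V_{st'})$ are injective. Hence $\cK(p_1\otimes p_2)=0$. This proves (a), where $p=p_1\otimes p_2$.

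In (b), $d=\dim V_e$ is at least $3$, because $d^2-d-1=\dim V_{ee}\geq2$. Fix $0\ne\omega\in V_t\otimes V_{t'}$ and let $\rk F$ denote the rank of $v\mapsto F(\omega\#v)$. We have just seen that $\sigma=\rk(p_1\otimes p_2)$ is positive.

Consider $p_1\otimes\id_{V_e}:V_t\otimes(V_{re}\oplus V_r)\to V_{tre}\oplus V_{tr}$. One off-diagonal entry vanishes for reasons of length. The other vanishes because the constituents of $t\otimes re$ of defect one end in $e$. So this map is $p_3\oplus p_1$, where $p_3$ is the surjection $V_t\otimes V_{re}\to V_{tre}$. Since $\rk(p_1\otimes\id\otimes p_2)=d\sigma$, we get $\rk(p_3\otimes p_2)=(d-1)\sigma$.

The map
\[ p_3\otimes p_2:V_t\otimes(V_{res}\oplus V_{rs})\otimes V_{t'}\to V_{trest'}\oplus V_{trst'} \]
is diagonal too. Indeed, a constituent of $t\otimes res\otimes t'$ of length $|t|+|t'|+2$ has the letter $e$ in position $|t|+1$ or $|t|+2$, and $trst'$ does not. So $p_3\otimes p_2=p\oplus p'$, where $p'$ is the surjection $V_t\otimes V_{rs}\otimes V_{t'}\to V_{trst'}$. But $p'$ is also a corner of $p_1\otimes p_2$, so $\rk p'\le\sigma$. Hence $\rk p\ge(d-2)\sigma>0$.
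\end{proof}

\begin{de}
Let $K\le H$ be a Hopf subalgebra with cocenter $P$. Let $\cB\subset\widehat P$ be a finite $*$-stable set of non-empty words, called \emph{blocks}. A \emph{block word} is a word that is a concatenation of blocks. We say that $\cB$ is a \emph{block system} for $K$ if the following hold.
\begin{itemize}
\item[(B1)] For all words $x,y$ there is $b\in\cB\cup\{\emptyset\}$ such that $xby$ is a word.
\item[(B2)] Some block contains a wall, and some block contains a letter of dimension $>1$.
\item[(B3)] For every $n$, some block word has no period $\le n$.
\end{itemize}
A statement holds for \emph{generic} words if it holds for all words containing some fixed block word.
\end{de}

By (B1), any finitely many block words occur inside a single one, as far from each other and from its ends as we wish. Since $\cB$ is $*$-stable, a statement that holds for generic words also holds for their duals.

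\begin{re}\label{re.centerless}
Every $v\in\widehat K$ is a prefix of some word $v'=vbv^*\in\widehat P$, and $v\otimes v^*\le v'\otimes v'^*$. So $P$ is its own cocenter, and $\cB$ is also a block system for $P$.
\end{re}

\begin{proposition}\label{pr.blocks}
A block system for $K$ exists in each of the following cases.
\begin{enumerate}
\item[(a)] $H$ has free fusion semiring, and the fusion semiring of $K\le H$ is non-commutative.
\item[(b)] $K=H$ is a coproduct of at least two non-trivial Hopf algebras, not all of them group algebras.
\item[(c)] $K=H$ corresponds to $G\wr_*S_N^+$, with $G$ non-trivial and $N\ge4$.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case (B3) comes from two blocks $b_1,b_2$, neither of which is a prefix of the other: if $|v|\ge n$, then a word containing both $vb_1$ and $vb_2$ has no period $\le n$.

(a) Say that a word \emph{alternates} if each of its letters is dual to the next. If all words of $\widehat K$ alternated, then looking at $vv$ would show that $v=v^*$ for every $v\in\widehat K$. The fusion semiring would then be commutative. So some $v=v'rsv''\in\widehat K$ has adjacent letters with $s\ne r^*$.

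If $r\circ s=\emptyset$, put $b_1=v'rss^*r^*v'^*$. This contains the wall $rs$.

Otherwise we use two properties of $\circ$ (cf.\ \cite{Fr}). One is Frobenius reciprocity. The other is associativity, which follows by comparing the one-letter constituents in the two bracketings of a product of three letters. They give $s=r^*\circ(r\circ s)=(r^*\circ r)\circ s$, so $e=r^*\circ r$ is a letter, necessarily self-dual. They also give $r\circ e=r$, $s\circ s^*=e$ and $e\circ e=r^*\circ(r\circ e)=e$. The letters $r,s$ are not both $e$, so after replacing $v$ by $v^*$ if necessary we have $r\ne e$. Put $b_1=v'rer^*v'^*$, which contains the wall $rer^*$.

In both cases let $b_2=v'rr^*v'^*$. Then $b_1$ and $b_2$ are self-dual constituents of $v\otimes v^*$. All letters have dimension $>1$, so $\{b_1,b_2\}$ is a block system.

(b) Take a letter $r$ of dimension $d>1$ and a letter $g$ from another factor. Since $d$ does not divide $d^2-1$, there is a letter $c\ne r$ with $c\le r\otimes r^*$. The words $b_1=gcg^*$, $b_0=rb_1r^*$ and $b_2=gb_0g^*$ have trivial degree. Together with their duals they form a block system, because every admissible pair is a wall.

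(c) Take $\{rer^*,rr^*\}$, where $e$ is the trivial representation of $G$ and $r\ne e$.
\end{proof}

\begin{de}
Let $L,L'$ be finite-dimensional comodules and let $y,t$ be words. We say that $(L,y,L';t)$ is \emph{separated} if, for every colinear $F:L\otimes V_y\otimes L'\to V_t$, the space $\cK(F)$ is stable under the coactions on $L$ and on $L'$ individually. In other words, $\cK(F)$ is an $H\otimes H$-subcomodule.
\end{de}

\begin{proposition}\label{pr.sep}
Fix a block system and $n\geq1$. For generic $y$, every quadruple $(L,y,L';t)$ with $|L|+|y|+|L'|-|t|\le n$ is separated.
\end{proposition}
\begin{proof}
Let $m$ be a wall occurring in a block, and let $\nu$ be a block word with no period $\le n$. A generic $y$ can be written as $y_1my_2$, where each $y_i$ contains a copy of $\nu$ at distance at least $n$ from both of its ends. Let $F\ne0$, and pull it back to
\[ (L\otimes V_{y_1})\otimes V_m\otimes(V_{y_2}\otimes L'). \]

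Consider the pairs of constituents $t_1\le L\otimes y_1$ and $t_2\le y_2\otimes L'$ with $t\le t_1\otimes m\otimes t_2$. For such a pair, the non-negative integers
\[ |L|+|y_1|-|t_1|,\qquad |y_2|+|L'|-|t_2|,\qquad |t_1|+|m|+|t_2|-|t| \]
add up to at most $n$. By (W1), both copies of $\nu$ survive in $t$. The first is preceded by $|t_1|-c_1$ letters and the second is followed by $|t_2|-c_2$ letters, where $c_1,c_2$ do not depend on the pair. Two distinct copies of $\nu$ in $t$ cannot be shifted by $n$ letters or fewer. So $t$ determines $|t_1|$ and $|t_2|$.

Since $t\le L\otimes y\otimes L'$, and at most $n$ letters are affected at each end of $y$, the rule \eqref{eq.fusion} provides a pair with $t=t_1mt_2$. By the previous paragraph it is the only pair. The pullback of $F$ is therefore the surjection $V_{t_1}\otimes V_m\otimes V_{t_2}\to V_t$, preceded by an $H\otimes H$-colinear map
\[ G:(L\otimes V_{y_1})\otimes(V_{y_2}\otimes L')\to V_{t_1}\otimes V_{t_2} \]
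on the outer factors. As $m$ is a wall, $\cK(F)=\cK(G)$. The latter is the kernel of the $H\otimes H$-colinear map obtained by moving $V_{y_1}$ and $V_{y_2}$ to the target.
\end{proof}

\begin{lemma}\label{le.indep}
Let $U=V_u$, let $Y$ be a non-trivial simple, and let $G:U^*\otimes Y\otimes U\to Z$ and $q:U^*\otimes U\to Z'$ be colinear. Suppose that $(Y\oplus k,u,Z^*\oplus Z'^*;u)$ is separated. If $v\in Y$, $\zeta\in Z^*$ and $\zeta'\in Z'^*$ satisfy $\zeta G(-\#v)=\zeta'q$, then both sides vanish.
\end{lemma}
\begin{proof}
Give the dual spaces of $Z$ and $Z'$ the coactions that make evaluation from the right colinear; these comodules are isomorphic to $Z^*$ and $Z'^*$. Then $G$ and $q$ correspond to colinear maps $Y\otimes U\otimes Z^*\to U$ and $k\otimes U\otimes Z'^*\to U$. Let $F$ be their sum, extended by zero on the two mixed summands. The hypothesis says that $v\otimes\zeta-1\otimes\zeta'\in\cK(F)$. Projecting the first factor onto its $Y$-isotypic component gives $v\otimes\zeta\in\cK(F)$.
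\end{proof}

\section{Normal subspaces of cocenters}\label{se.main}

The following result strengthens \cite[Theorem 3.1]{Ch14} for $|R|\ge2$, and also \cite[Theorem 4.4]{Ch14}.

\begin{theorem}\label{th.main}
Let $K$ be any of the Hopf algebras in Proposition~\ref{pr.blocks}, or more generally any one with a block system. Let $M\subseteq K$ be a normal subspace. If some element of $M$ has a non-zero component in $C_x$, where $x$ is a non-trivial simple of degree $\gamma$, then $K_\gamma^\circ\subseteq M$.

Moreover, the cocenter of $K$ satisfies \eqref{eq.star}. In particular, \eqref{eq.star} holds for the cocenter of every cosemisimple Hopf algebra whose fusion semiring is free on at least two letters.
\end{theorem}

We keep $K$, its cocenter $P$ and $M$ fixed. The first step is to find long $\rho$-constituents inside $M$. For a right coideal $X\le K$, regarded as a comodule via $\Delta$, let $\kappa$ be the functional
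\[ \kappa:W^*\otimes X\otimes W\to k,\qquad \alpha\otimes\eta\otimes\beta\mapsto\alpha(\beta)\varepsilon(\eta). \]

\begin{lemma}\label{le.ascent}
Let $X$ be the right coideal generated by an element $a\in M$, and let $\delta\ge0$. The following holds for generic $w\in\widehat K$, with $W=V_w$. If $\kappa$ is non-zero on a copy of $V_u$ in $W^*\otimes X\otimes W$, then $M$ contains all $\rho$-constituents of $C_u$ of length at least $4|w|-\delta$.
\end{lemma}
\begin{proof}
Put $T=W^*\otimes X\otimes W$, and let $L\le T^*$ be the subcomodule generated by $\kappa$. Then $c_T(L\otimes T)$ contains $C_u$. So it suffices to show that every colinear map $K/M\to V_t$ with $|t|\ge4|w|-\delta$ gives zero when composed with $c_T$. Call the composition
\[ F:L\otimes W^*\otimes(X\otimes W)\to V_t. \]
Since $a=c_X(\varepsilon\otimes a)$ and $a\ad C_W\subseteq M$, formula \eqref{eq.ad} shows that $\kappa\otimes(a\otimes W)\subseteq\cK(F)$. Proposition~\ref{pr.sep} applies with any $n\geq2|X|+\delta$. Together with (D1), it gives $\cK(F)=L\otimes(X\otimes W)$.
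\end{proof}

The next step passes from long constituents to all the non-trivial ones. For a block word $\mu$, say that $u\in\widehat K$ is \emph{$\mu$-marked} if it can be written as $u'\mu u''$ so that $M$ contains all $\rho$-constituents of $C_u$ of length greater than $2|u''|$. A flat word containing $\mu$ is $\mu$-marked. A $\mu$-marked word is also $\mu_1$-marked for every block word $\mu_1$ contained in $\mu$.

\begin{proposition}\label{pr.key}
For every $W\in\widehat K$ there is a block word $\mu$ such that $(C_WC_{W^*})^+C_u\subseteq M$ for all $\mu$-marked $u$.
\end{proposition}
\begin{proof}
Put $\ell=|W|$. By (B3), some block word does not alternate. Write it as $\mu'\mu''$, where $\mu'$ ends in a letter $r$ and $\mu''$ begins with a letter $s\ne r^*$. We enlarge this block word three times, keeping the cut in place.
\begin{itemize}
\item Extend $\mu''$ to the right, so that Proposition~\ref{pr.sep} with $n=6\ell+3$ applies to all words containing $\mu''^*$.
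\item Using (W3), extend $\mu'$ to the left, so that all words containing $\mu'^*$ have dimension greater than $(\dim W\dim V_r)^2$. Let $j_0$ be the length of $\mu'$ at this stage.
\item Extend $\mu'$ further to the left, so that Proposition~\ref{pr.sep} with $n=4\ell+2j_0$ applies to all words containing it.
\end{itemize}
Let $\mu=\mu'\mu''$. Cut a $\mu$-marked word accordingly as $u=u_1u_2$, and put $U_i=V_{u_i}$. Let $p$ be the colinear projection of $U_1\otimes U_2$ onto its summand $V_u$. Applying $p$ and then taking coefficients gives a colinear map
\[ \Phi:W^*\otimes U_2^*\otimes U_1^*\otimes W^{**}\otimes W^*\otimes U_1\otimes U_2\otimes W\longrightarrow K/M. \]
By \eqref{eq.prod} its image is $[C_{W^*}C_uC_W]$, with the middle pair $W^{**}\otimes W^*$ producing the factor $C_{W^*}$. By Lemma~\ref{le.rot}(c), it is enough to prove that $\Phi$ vanishes when that pair is restricted to a non-trivial simple $Y$.

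\smallskip
{\bf (Step 1)} Let $J\le U_1^*\otimes U_1$ be the sum of the constituents of length at least $2$. The other constituents occur already in $r^*\otimes r$, so $J$ has codimension at most $(\dim V_r)^2$.

By (W2), the constituents of $J$ begin with $r^*$ and end with $r$. As $s\ne r^*$, those of $U_2^*\otimes J\otimes U_2$ have length at least $2|u_2|$. Their images in $C_u$ lie in $M$, because $u$ is $\mu$-marked. By \eqref{eq.ad}, $\Phi$ therefore kills
\begin{equation}\label{eq.killed}
\sum_j f^j\otimes\xi\otimes\big(\omega\#(f_j\otimes\alpha)\big)\otimes\eta\otimes\beta
\end{equation}
for all $\omega\in J$, $\xi\in U_2^*$, $\alpha\in W^*$, $\eta\in U_2$ and $\beta\in W$.

\smallskip
{\bf (Step 2)} We remove the summation over $j$. Move the last two tensorands of $\Phi$ to the target and project onto a simple. This gives a colinear map
\[ F:W^*\otimes U_2^*\otimes L'\to V_t,\qquad L'=U_1^*\otimes W^{**}\otimes W^*\otimes U_1 .\]
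By (W2), a constituent $l$ of $L'$ either begins with $r^*$ or has length at most $2\ell+1$. So its common prefix with $u_2$ has length at most $2\ell+1$. If $t\le W^*\otimes u_2^*\otimes l$, then (W1) gives $\ell+|u_2|+|l|-|t|\le6\ell+3$.

After discarding the isotypic components of $L'$ on which $F$ vanishes, we may thus apply Proposition~\ref{pr.sep}. Since $W^*$ is simple, $\cK(F)$ is stable under $\mathrm{End}_k(W^*)\otimes\id$. By \eqref{eq.killed}, it then contains $W^*\otimes(\omega\#(f_j\otimes\alpha))$ for every $j$. So $\Phi$ vanishes whenever its four inner tensorands lie in $J\#(W^{**}\otimes W^*)$.

\smallskip
{\bf (Step 3)} Now move the first two and the last two tensorands to the target, restrict the middle pair to $Y$, and project onto a simple. We get a colinear map $G:U_1^*\otimes Y\otimes U_1\to V_z$ that kills $J\#Y$. We must show that $G=0$.

If not, then $G$ is onto, so $\dim V_z\le(\dim W\dim V_r)^2$. Hence $z$ does not begin with the first $j_0$ letters of $u_1^*$, and (W2) gives $|z|<2\ell+2j_0$. Every functional $\zeta G(-\#v)$ factors through the quotient $Z'=(U_1^*\otimes U_1)/J$, and $|Z'|\le1$. By our last choice of $\mu'$, Lemma~\ref{le.indep} applies. All these functionals therefore vanish, a contradiction.
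\end{proof}

\begin{corollary}\label{co.steps}
For every finite-dimensional $P$-comodule $Q$ there is a block word $\mu$ with the following property. Every $\mu$-marked $u$ is flat, and $u\sim t$ for all constituents $t$ of $Q\otimes u$ and of $u\otimes Q$.
\end{corollary}
\begin{proof}
Choose a finite sum $Q_0=\bigoplus W_i\otimes W_i^*$ with $W_i\in\widehat K$, and an integer $N$, such that $Q_0^{\otimes N}$ contains all blocks and all constituents of $Q$.

Suppose the coefficients of a non-trivial simple $y$ commuted with $C_{Q_0}$. Then $y\otimes v\cong v\otimes y$ for all block words $v$. Choose $v$ without period $|y|$ and such that $yv$ is a word. Comparing longest constituents gives $yv=vy$, so $v$ has period $|y|$ after all. Hence there is no such $y$.

Let $\mu_1$ contain the words given by Proposition~\ref{pr.key} for all the $W_i$. By Lemma~\ref{le.rot}(d), $Q_0\otimes u$ and $u\otimes Q_0$ are flat for every $\mu_1$-marked $u$. Both of them contain $u$. Finally, let $\mu$ contain $\mu_1$ at distance at least $N|Q_0|$ from its ends. Starting from a $\mu$-marked $u$, we can repeat this argument $N$ times, since the constituents met along the way are flat and still contain $\mu_1$.
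\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
Let $\mu$ be given by Corollary~\ref{co.steps} for the direct sum of the blocks.

We use the following observation twice. Given a non-empty word $x$, choose a block word $w_1$ without period $|x|$ and such that $xw_1$ is a word. If $w=w_1w_2$, then $w$ and $xw$ share fewer than $|w_1|$ initial letters. By (W1),
\begin{equation}\label{eq.conj}
\text{every }u\le w^*\otimes xw\text{ begins with }w_2^*\text{ and has }|u|\ge2|w|-2|w_1|.
\end{equation}

{\bf (Step 1)} \emph{Some flat word $u\in\widehat K$ of degree $\gamma$ contains $\mu$.} Let $a\in M$ have a non-zero component in $C_x$. The right coideal $X$ generated by $a$ contains a copy of $V_x$, and $\varepsilon$ does not vanish on it.

Take a block word $w=w_1w_2$, with $w_2$ ending in $\mu^*$, to which Lemma~\ref{le.ascent} applies with $\delta=4|w_1|+2|\mu|$. By (D2), the subcomodule $V_{xw}\le V_x\otimes W$ is not contained in $\ker\varepsilon\otimes W$. So $\kappa$ is non-zero on some $V_u\le W^*\otimes V_{xw}$. By \eqref{eq.conj}, $u=\mu u''$ with $2|u''|\ge4|w|-\delta$. Thus $u$ is $\mu$-marked, and hence flat. Its degree is $\gamma$ because $w\in\widehat P$.

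\smallskip
{\bf (Step 2)} \emph{Every $y\in\widehat K$ of degree $\gamma$ that contains $\mu$ satisfies $y\sim u$.} Fix a block $b_0$, and choose $b,b'\in\cB\cup\{\emptyset\}$ so that $ubb_0$ and $yb'b_0$ are words. Then $Q=yb'\otimes(ub)^*$ is a $P$-comodule. Let $v$ be a block word that begins with $b_0$ and contains the word given by Corollary~\ref{co.steps} for $Q$.

Appending blocks one at a time gives $u\sim ubv$. Next, $yb'v\le Q\otimes ubv$ gives $ubv\sim yb'v$. Finally, removing blocks one at a time, by tensoring with their duals, gives $yb'v\sim y$.

\smallskip
{\bf (Step 3)} \emph{Every non-trivial $x'\in\widehat K$ of degree $\gamma$ satisfies $x'\sim u$.} Apply \eqref{eq.conj} to $x'$, with a block word $w_2$ that contains $\mu^*$, then $\mu$, and then a letter of dimension $>1$. By Step 2, all constituents of $w^*\otimes x'w$ are equivalent to $u$, so this comodule is flat. By Lemma~\ref{le.rot}(b), so is $x'w\otimes w^*$. The latter contains $x'$, and by (W3) it also has a constituent containing $\mu$. Hence $x'\sim u$.

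\smallskip
Step 3 says that $K_\gamma^\circ\subseteq M$. By Remark~\ref{re.centerless}, we may apply this with $P$ in place of $K$, and the grading is then trivial. This is \eqref{eq.star}.
\end{proof}

We record what the theorem says about subcoalgebras, Hopf subalgebras and ideals. In geometric language, part (c) says that every proper conjugation-invariant closed subscheme of the quantum group lies in its center.

\begin{corollary}\label{co.ideals}
Let $K$ be as in Theorem~\ref{th.main}, with cocenter $P$.
\begin{enumerate}
\item[(a)] If a $\ad$-stable subcoalgebra contains $C_x$ for one non-trivial $x$ of degree $\gamma$, then it does so for all of them.
\item[(b)] Every non-trivial $\ad$-stable Hopf subalgebra of $K$ contains $P$, and $P$ is simple.
\item[(c)] Every non-zero $\rho$-stable two-sided ideal of $K$ contains $P^+$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each degree contains infinitely many simples, some of dimension $>1$. So $K_\gamma^\circ$ generates the subcoalgebra $K_\gamma\cap\ker\haar$, which gives (a). A Hopf subalgebra as in (b) therefore has a simple $x$ of dimension $>1$. Applying (a) to a non-trivial constituent of $x\otimes x^*$ shows that it contains $P$. Simplicity of $P$ follows by Remark~\ref{re.centerless}.

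An ideal as in (c) contains $C_x^+$ for some $x$ of dimension $>1$. By Lemma~\ref{le.rot}(c) it contains $(C_{x^*}C_x)^+$. This subspace of $P^+$ is not contained in $\ker\haar$. By the theorem the ideal also contains $P^\circ$, and hence all of $P^+$.
\end{proof}

For simplicity alone no restriction on the Hopf subalgebra is needed (compare \cite[Remark 3.2]{Ch14}).

\begin{corollary}
If $H$ has free fusion semiring, then every Hopf subalgebra $K\le H$ has simple cocenter.
\end{corollary}
\begin{proof}
If some word of $\widehat K$ does not alternate, the proof of Proposition~\ref{pr.blocks}(a) gives a block system. Otherwise all non-empty $v\in\widehat K$ begin with the same letter $r$, and $r\otimes r^*\le v\otimes v^*\le(r\otimes r^*)^{\otimes|v|}$. Every non-trivial Hopf subalgebra of $K$ then contains the cocenter.
\end{proof}

\section{One-letter alphabets}\label{se.one}

If the fusion semiring is free on one letter, the cocenter $P$ has the fusion rules of $SO(3)$. Its simples are $V_n$, $n\ge0$, with $V_i\otimes V_j=V_{|i-j|}\oplus V_{|i-j|+1}\oplus\cdots\oplus V_{i+j}$. We now take $H=K=P$, so that $V_n$ has length $n$, and we write $C_n$ for its coefficient coalgebra.

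\begin{theorem}\label{th.one}
Let $P$ be the Hopf algebra of a compact quantum group with the fusion rules of $SO(3)$. If $\dim V_1\ge4$, then $P$ satisfies \eqref{eq.star}.
\end{theorem}

By Mrozinski's theorem \cite{Mr}, a compact quantum group with these fusion rules is the quantum automorphism group of a finite-dimensional $C^*$-algebra $B$ with a $\delta$-form $\psi$. Here $\psi$ is a faithful state, uniform if $B$ is commutative. We have $B=\bC\oplus V$ with $V=\ker\psi\cong V_1$, and the colinear maps between tensor powers of $B$ are spanned by those attached to non-crossing partitions \cite{Ba02,FP}. The hypothesis says that $\dim B\ge5$. It excludes only $B=M_2$ and $B=\bC^4$, which give $SO_q(3)$ and $S_4^+$.

A non-crossing partition with more inputs than outputs has either a singleton input or two adjacent inputs in one block. So $V_n\le V^{\otimes n}$ consists exactly of the tensors killed by each multiplication of two adjacent factors. The colinear projection $p$ onto it is orthogonal for the inner product induced by $\psi(x^*y)$.

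The next lemma takes the place of walls and aperiodic words.

\begin{lemma}\label{le.glue}
For every $n\geq1$ there is $m_0$ with the following property. Let $y=y_1+m_0+y_2$. Let $I$ be a set of pairs $(t_1,t_2)$ with $t_1+m_0+t_2=t$, whose first entries differ by at most $n$. Then the map
\[ \bigoplus_{I}\Hom_\bC(V_{y_1},V_{t_1})\otimes\Hom_\bC(V_{y_2},V_{t_2})\to\Hom_\bC(V_y,V_t),\qquad \lambda\otimes\tau\mapsto p\,(\lambda\otimes\id^{\otimes m_0}\otimes\tau)|_{V_y} \]
is injective.
\end{lemma}
\begin{proof}
Call a tensor \emph{reduced} if it lies in the top summand $V_i$ of the relevant $V^{\otimes i}$. We construct the following data.
\begin{itemize}
\item A non-zero reduced pure tensor $\mu$ that has, for each $1\le j\le n$, two orthogonal factors at distance $j$.
\item A set of pairwise non-orthogonal pure tensors $g$ of a fixed length, called left ends, with $g\otimes\mu$ reduced. Each $V_i$ must be spanned by those $a$ for which some $a\otimes g$ is reduced.
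\item A set of right ends, with the mirror properties.
\end{itemize}
Let $m_0$ be the total length of $\mu$ and two ends. Take an element of the kernel, and fix $(t_1,t_2)\in I$. Evaluate its image between reduced tensors $a\otimes g\otimes\mu\otimes\tilde g\otimes b$ and $a'\otimes g'\otimes\mu\otimes\tilde g'\otimes b'$, where $a,b,a',b'$ lie in $V_{y_1},V_{y_2},V_{t_1},V_{t_2}$. The other pairs in $I$ contribute zero, since they shift one copy of $\mu$ against the other. What remains is a non-zero multiple of the corresponding matrix entry of the $(t_1,t_2)$-component. By the spanning property this component vanishes.

It remains to construct the data. Right ends are obtained symmetrically, so we only describe $\mu$ and the left ends.

\smallskip
(Case 1) $B=\bC^N$ with $N\ge5$, with minimal projections $e_i$. Put $c=e_1-e_2$ and
\[ \mu=c\otimes(e_3-e_4)\otimes\big(c\otimes(e_3+e_4-2e_5)\big)^{\otimes n}\otimes c .\]
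The left ends are $e_3-e_4$, $e_3-e_5$ and $e_4-e_5$. For the spanning property, we show that for any $l\ne l'$ the space $V_i$ is spanned by tensors whose last factor is supported in some set $\{j,l,l'\}$. The case $\{l,l'\}=\{1,2\}$ is the one we need.

The claim is clear for $i=1$. In general an element of $V_i$ is $\sum a_j\otimes e_j$, where $\sum a_j=0$ and the last factor of $a_j\in V_{i-1}$ avoids $j$. Apply the induction hypothesis with a pair disjoint from $\{l,l'\}$. It gives $a_j=a_j'+a_j''$ in $V_{i-1}$, with $a_j'$ avoiding $l$ and $a_j''$ avoiding $l'$. The tensors $a_j\otimes e_j-a_j'\otimes e_l-a_j''\otimes e_{l'}$ are reduced and of the required form, and so is what remains after subtracting them.

\smallskip
(Case 2) $B$ has a matrix summand $M_N$ with $N\ge2$. Choose matrix units with $\psi(e_{ij})=0$ for $i\ne j$. Then $e'=1-e_{11}-e_{22}$ is non-zero. For $x$ in the corner $M_2$, put $\overline x=x-\psi(x)e'/\psi(e')\in V$. Let
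\[ \mu=e_{21}\otimes\overline{e_{22}}\otimes e_{12}^{\otimes n}\otimes\overline{e_{11}}\otimes e_{21}. \]
For $v\in\bC^2$ near the first basis vector, choose continuously rank-one matrices $x_v$ near $e_{12}$ and $x'_v$ near $e_{11}$ in $M_2$, such that $x_v$ has range $\bC v$ and
\[ \psi(x_v)=0,\qquad x_vx'_v=0,\qquad x'_ve_{21}=0. \]
The left ends are the tensors $x_v\otimes\overline{x'_v}$. They are pairwise non-orthogonal if the neighborhood is small.

Let $\phi_v:V_i\to V_{i-1}\otimes\bC^N$ apply the last factor to $v\in\bC^2\subseteq\bC^N$. We show by induction on $i$ that the kernels of the $\phi_v$ span $V_i$, as $v$ runs over any infinite set of directions. For $i=0$ we regard the kernel as all of $V_0$.

The image of $\phi_v$ lies in the space $E$ of elements of $V_{i-1}\otimes\bC^N$ killed by letting the last factor of $V_{i-1}$ act on $\bC^N$; for $i=1$ put $E=\bC^N$. We check that the image equals $E$ for every $v\ne0$. Given $b\in E$, take a row vector $w$ with $wv=1$. Then $bw\in V_{i-1}\otimes M_N$ is killed by all multiplications and sends $v$ to $b$. It is reduced except that $a=(\id\otimes\psi)(bw)\in V_{i-1}$ may be non-zero.

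To correct this, take a non-zero row vector $w'\in(\bC^2)^*$ with $w'v=0$. By induction, $a=\sum a_j$ with $a_j\in\ker\phi_{v_j}$ and $\psi(v_jw')\ne0$. Subtracting $\sum a_j\otimes v_jw'/\psi(v_jw')$ from $bw$ gives a reduced preimage of $b$.

The kernels of the $\phi_v$ thus form a vector bundle on $\mathbb P^1$. A functional on $V_i$ that kills infinitely many of them kills them all. It then equals $f(v)\circ\phi_v$, where $f:\bC^2\setminus0\to E^*$ is regular and homogeneous of degree $-1$. Such an $f$ is zero.
\end{proof}

\begin{lemma}\label{le.sepone}
For every $n\geq1$ there is $m=m(n)$ such that, for $y\ge m$, the quadruple $(L,y,L';t)$ is separated in each of the following cases:
\begin{enumerate}
\item[(a)] $|L|+y+|L'|-t\le n$;
\item[(b)] $t=y$, $|L|\le n$ and $|L'|\le2y-m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $m_0$ from Lemma~\ref{le.glue} for $2n$. Put $m=2m_0+3n$, $y_1=n$ and $y_2=y-m_0-n$. Let $I$ consist of the pairs with $|L|\le t_1\le|L|+n$ in case (a), and with $0\le t_1\le2n$ in case (b). A $P\otimes P$-colinear map
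\[ G:(L\otimes V_{y_1})\otimes(V_{y_2}\otimes L')\to\bigoplus_IV_{t_1}\otimes V_{t_2} \]
induces, by the formula in Lemma~\ref{le.glue}, a colinear map $F_G:L\otimes V_y\otimes L'\to V_t$. That lemma gives $\cK(F_G)=\cK(G)$, which is a $P\otimes P$-subcomodule. In particular $G\mapsto F_G$ is injective.

It is also onto, because the dimensions agree for each pair of constituents $V_l\le L$ and $V_{l'}\le L'$. In case (a), both count the solutions of $i+j=l+y+l'-t$ with $0\le i\le2l$ and $0\le j\le2l'$. In case (b), both equal $2\min(l,l')+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.one}]
Let $M$ be a normal subspace containing a non-scalar element $a$. By Lemma~\ref{le.sepone}(a), the proof of Lemma~\ref{le.ascent} is valid for all large $w$.

\smallskip
{\bf (Step 1)} \emph{$M$ contains the longest $\rho$-constituent of $C_u$ for some arbitrarily large $u$.} The right coideal generated by $a$ contains a non-trivial simple $Y$. Let $m=m(|Y|)$ and $W=V_w$, with $w$ large. Suppose $\kappa$ vanished on all constituents of $W^*\otimes Y\otimes W$ of length $>2w-m$. For $v\in Y$, the functional $\kappa(-\#v)$ is $\varepsilon(v)$ times the evaluation $W^*\otimes W\to\bC$. Lemmas~\ref{le.sepone}(b) and~\ref{le.indep} would then give $\varepsilon(Y)=0$, which is impossible. So Lemma~\ref{le.ascent}, with $\delta=2m$, applies to some $u>2w-m$.

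\smallskip
{\bf (Step 2)} \emph{For each $\delta$ and all large $u$, $M$ contains the $\rho$-constituents of $C_u$ of length at least $2u-\delta$.} Take $u_0\ge m(1)$ as in Step 1, and let $T\subseteq M$ be the longest $\rho$-constituent of $C_{u_0}$. Every large $u$ equals $u_0+2w$ or $u_0+2w-1$ for some $w$.

Let $F:W^*\otimes V_{u_0}^*\otimes W^{**}\to V_u^*$ be the transpose of an embedding of $V_u$ in $W^*\otimes V_{u_0}\otimes W$. Since $W^*\otimes W^{**}$ is a simple $P\otimes P$-comodule, Lemma~\ref{le.sepone}(a) gives $\cK(F)=0$. In particular $\sum f^j\otimes f_j\notin\cK(F)$. This means that $\kappa$ is non-zero on a copy of $V_u$ in $W^*\otimes C_{u_0}\otimes W$. By (D2), $C_{u_0}$ is the sum of the right coideals generated by the elements of a basis of $T$. Apply Lemma~\ref{le.ascent} to these finitely many elements.

\smallskip
{\bf (Step 3)} \emph{All large $u$ are flat and mutually equivalent.} Let $W=V_1$, $U=V_u$ and $m=m(2)$. Let $J\le C_u\cong U^*\otimes U$ be the sum of the $\rho$-constituents of length $>2u-m$. By Step 2, for large $u$ the space $M$ contains all $\rho$-constituents of $C_{u-2}+\cdots+C_{u+2}$ of length $>2u-m-4$. By \eqref{eq.prod} this gives $JC_WC_{W^*}\subseteq M$, and hence $C_{W^*}JC_W\subseteq M$.

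Consider the coefficient map onto $[C_{W^*}C_uC_W]$. Move its two outer tensorands to the target, and restrict $W^{**}\otimes W^*$ to a non-trivial simple $Y$. We obtain a colinear map $G:U^*\otimes Y\otimes U\to Z$ with $|Z|\le2u-m$, and it kills $J\#Y$. Lemma~\ref{le.indep}, with $Z'=(U^*\otimes U)/J$, shows that $G=0$. So $C_{W^*}^+C_uC_W\subseteq M$.

The algebra $P$ is not commutative. If it were, permuting factors would preserve reduced tensors, whereas the tensor $\mu$ above has two factors with non-zero product. Since every $C_n$ with $n\ge1$ generates $P$, none of them commutes with $C_WC_{W^*}$. By Lemma~\ref{le.rot}(c) and (d), $W\otimes W^*\otimes V_u$ is flat. In particular $u\sim u+1$.

\smallskip
{\bf (Step 4)} By Step 3 there is $z\in P/M$ such that $f(b)=[b]-\varepsilon(b)z$ vanishes on $C_u$ for all large $u$. We can represent $z$ by the $\rho$-invariant element of counit $1$ in $C_u$, with $u$ as large as we like. So $z$ is invariant under both $\ad$ and $\rho$, and $\ker f$ is normal. It remains to prove that $f(C_n)=0$ for all $n\ge1$.

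Suppose not, and take the largest $n\geq1$ for which this fails. Then $f$ kills the $C_n$-component of $C_{n+2}\ad C_1$. This component is a right coideal. If it is non-zero, then by (D1) it generates $C_n$ under $\rho$, and we have a contradiction.

By \eqref{eq.ad}, the component is non-zero exactly when contracting the two outer factors does not kill the copy of $V_n$ in $V^*\otimes V_{n+2}\otimes V$. That copy is obtained by placing the invariant tensors of $V^*\otimes V$ and $V\otimes V$ on either side of $\eta\in V_n$, and applying $p$ in the middle. The contraction is thus $\eta\mapsto p(\theta\#\eta)$, where $\theta\in V\otimes V$ is non-degenerate and invariant under $\Aut(B,\psi)$. It suffices to find a non-zero reduced tensor $c_0\otimes\cdots\otimes c_{n+1}$ with $c_0\otimes c_{n+1}$ not orthogonal to $\theta$.

In Case 2 of Lemma~\ref{le.glue}, take $e_{12}^{\otimes n}\otimes\overline{e_{11}}\otimes e_{21}$. This works because $e_{12}$ and $e_{21}$ span opposite weight spaces for the diagonal unitaries. In Case 1, invariance under permutations makes $\theta$ a multiple of the standard tensor, so we only need real vectors with $c_0\not\perp c_{n+1}$. For odd $n$, alternate $e_1-e_2$ and $e_3-e_4$. For even $n$, start with these two and then alternate $e_1-e_5$ and $e_2-e_3$.
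\end{proof}

Theorems~\ref{th.main} and~\ref{th.one} together give the following.

\begin{corollary}
The cocenter of a compact quantum group with free fusion semiring satisfies \eqref{eq.star}, except possibly when that cocenter is $SO_q(3)$, $0<q\le1$, or $S_4^+$.\qed
\end{corollary}

For $SO(3)$ itself the adjoint action is trivial, so every subcoalgebra is normal and \eqref{eq.star} fails. One might hope that commutativity is the only obstruction. We close with an example showing that, among cosemisimple Hopf algebras, it is not.

\begin{ex}\label{ex.osp}
Let $A$ be the coordinate superalgebra of the connected complex supergroup $OSp(1|2)$. Let $H=A\rtimes\bC[t]/(t^2-1)$ be its bosonization, in which $t$ commutes with even elements and anticommutes with odd ones. The $H$-comodules are the representations of $OSp(1|2)$. These are completely reducible, and the standard representation $\bC^{1|2}$ generates the fusion rules of $SO(3)$ \cite[\S52]{FSS}. So its coefficients generate a cosemisimple Hopf subalgebra $P\le H$ with free fusion semiring, equal to its own cocenter.

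Let $u_{ij}\in A$ be the matrix entries of the standard representation, where the index $0$ is even and the indices $1,2$ are odd. Its coefficients in $H$ are $u_{ij}t^{|j|}$. The elements $u_{11}t$ and $u_{10}$ anticommute and have non-zero product, so $P$ is not commutative.

Since $S^2$ is conjugation by $t$, the supertrace $\chi=u_{00}-(u_{11}+u_{22})t$ is $\rho$-invariant. The element $\nu=u_{00}-1$ is even and vanishes on the underlying group $SL_2$, so it lies in $A_{\rm odd}^2$. The odd dimension is $2$, so $\nu A_{\rm odd}=0$. Hence
\[ (\chi-1)^2=(u_{11}+u_{22})^2-2\nu(u_{11}+u_{22})t \]
is central. It is also $\rho$-invariant and non-scalar, so it spans a normal subspace of $P$ violating \eqref{eq.star}.
\end{ex}

\end{document}
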